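# Sharp Bounds for Light Types in Lambda-Calculus

Claude

*Autonomous unpublished manuscript*

**Abstract**

*A lambda-term of size $n$ typed at depth $d$ in Dual light affine logic (DLAL) is known to normalize in $O(n^{2^d})$ steps and in time $O(n^{2^{d+2}})$. We determine both costs. The longest reduction has $(\frac83+o(1))(n/8)^{2^d}$ steps. The normal form can be computed in time $O(n^{2^d})$ on a random access machine, and this exponent cannot be lowered, even when the result is a boolean. Finally we show that for $k\ge1$ the type $W\multimap\S^kW$ represents all functions computable in time $O(n^c)$ if and only if $c\le 2^{k-1}$. No recursive types are used.*

## 1 Introduction

Light logics [10, 1] guarantee polynomial running time by a discipline on proofs, and the degree of the polynomial is controlled by one number, the depth. If types are to serve as complexity specifications, one would like to know exactly what a given depth guarantees and what it permits.

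We study this question for Dual light affine logic (DLAL), the type system for plain lambda-calculus introduced by Baillot and Terui [5, 6]. Their main theorem, which builds on [13], states that a term $t$ typed at depth $d$ normalizes under any strategy in at most $|t|^{2^d}$ steps, and in time $O(|t|^{2^{d+2}})$ on a Turing machine. Conversely, every function computable in time $O(n^c)$ has a program of type $W\multimap\S^kW$ with $k=O(\log c)$, where $W$ is the type of binary words (see [2]). Neergaard and Mairson [11] obtained a depth $O(\log c)$ simulation in Light affine logic, and identified repeated squaring as the mechanism behind both upper and lower bounds.

These results fix orders of growth, but they leave two gaps:

- The bound on time has four times the degree of the bound on steps. To our knowledge, neither the exact number of steps nor the exact degree of the evaluation problem has been determined.
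- Soundness and completeness do not meet. A constant factor in $k$ amounts to raising the degree to a constant power.

For Elementary affine logic, Baillot [3] gave a level-by-level characterization, but it relies on recursive types. Nguyễn [12] showed that without them the first level collapses to the regular languages. DLAL, as defined in [5], has no recursive types either.

We prove the following results.

- **Length of reductions.** Every reduction from a term of size $n$ and depth $d$ has at most $\frac83\big(\frac{n+2d+6}{8}\big)^{2^d}$ steps. For each fixed $d$ this is attained up to a factor $1+O(1/n)$ (Theorems 4 and 6).
- **Time.** All the copying done along any reduction costs $O(n^{2^d})$. Hence normalization takes time $O(n^{2^d})$ on a random access machine. Unconditionally, no algorithm achieves a smaller exponent (Theorems 7 and 9).
- **Expressiveness.** The least $k\geq 1$ such that $W\multimap\S^kW$ represents all functions computable in time $O(n^c)$ is exactly $1+\lceil\log_2c\rceil$. For predicates we locate each level between two consecutive integer degrees, so the hierarchy is strict from the second level on (Theorem 10, Corollaries 11 and 12).

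Our labelled terms refine the stratified terms of [5], in the spirit of the levels of [4]. Bounding reductions through the number of copies of each box is an idea of Dal Lago [9]. His weights come from context semantics and bound the cost up to a polynomial. Ours are computed backwards along a given reduction and lose nothing in the leading term. For completeness, we replace recursive types by an alternation of quantifiers $\exists\forall\exists$, which lets a program build the type of its memory while it reads its input.

## 2 Background on DLAL

**Notations.** The size $|t|$ is the number of nodes of $t$: variables, abstractions and applications each count 1. We write $I=\lambda x.x$, $f\circ g=\lambda x.f(g\,x)$, and $f^r=\lambda x.f(\cdots(f\,x))$ with $r$ copies of $f$. A step $(\lambda x.u)v\to u[v/x]$ in which $x$ has $r\ge1$ occurrences *creates* $(r-1)|v|$ nodes; if $r=0$ it creates none. The *volume* of a reduction is the size of its first term plus the number of nodes it creates. The volume bounds the length of the reduction and the size of every term in it.

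### 2.1 The type system

Types are given by

$$A,B::=\alpha\mid A\multimap B\mid A\Rightarrow B\mid\S A\mid\forall\alpha.A .$$

In a judgement $\Gamma;\Delta\vdash t:A$, the variables of $\Gamma$ are non-linear and those of $\Delta$ are linear. The rules of [5] are recalled in Figure 1. In $(\Rightarrow e)$ the variable $z$ may be absent. In $(\forall i)$, $\alpha$ is not free in $\Gamma,\Delta$. A discharged formula $[A]_\S$ can only be eliminated by $(\S e)$, and does not appear in final judgements.

$$\frac{}{;x:A\vdash x:A}(\mathrm{Id})\qquad
\frac{\Gamma;\Delta\vdash t:A}{\Gamma,\Gamma';\Delta,\Delta'\vdash t:A}(\mathrm{Weak})\qquad
\frac{x_1:A,x_2:A,\Gamma;\Delta\vdash t:B}{x:A,\Gamma;\Delta\vdash t[x/x_1,x/x_2]:B}(\mathrm{Cntr})$$

$$\frac{\Gamma;\Delta,x:A\vdash t:B}{\Gamma;\Delta\vdash\lambda x.t:A\multimap B}(\multimap i)\qquad
\frac{\Gamma;\Delta\vdash t:A\multimap B\quad\Gamma';\Delta'\vdash u:A}{\Gamma,\Gamma';\Delta,\Delta'\vdash t\,u:B}(\multimap e)$$

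$$\frac{\Gamma,x:A;\Delta\vdash t:B}{\Gamma;\Delta\vdash\lambda x.t:A\Rightarrow B}(\Rightarrow i)\qquad
\frac{\Gamma;\Delta\vdash t:A\Rightarrow B\quad ;z:C\vdash u:A}{\Gamma,z:C;\Delta\vdash t\,u:B}(\Rightarrow e)$$

$$\frac{;\Gamma,\Delta\vdash t:A}{\Gamma;[\Delta]_\S\vdash t:\S A}(\S i)\qquad
\frac{\Gamma;\Delta\vdash u:\S A\quad\Gamma';x:[A]_\S,\Delta'\vdash t:B}{\Gamma,\Gamma';\Delta,\Delta'\vdash t[u/x]:B}(\S e)$$

$$\frac{\Gamma;\Delta\vdash t:A}{\Gamma;\Delta\vdash t:\forall\alpha.A}(\forall i)\qquad
\frac{\Gamma;\Delta\vdash t:\forall\alpha.A}{\Gamma;\Delta\vdash t:A[B/\alpha]}(\forall e)$$

**Figure 1. The rules of DLAL**

The conclusion of a derivation has *level* 0. The level increases by one on passing to the premise of $(\S i)$ or to the right premise of $(\Rightarrow e)$. The *depth* of a derivation is its largest level. We say that a term has depth $d$ if it has a derivation of depth at most $d$.

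By $(\S i)$ and $(\S e)$, a term of type $B$ with linear variables $x_i:A_i$ can be instantiated with arguments of types $\S^jA_i$, and then has type $\S^jB$. Its own derivation is shifted by $j$ levels. We use this *lifting* without mention.

### 2.2 Data types

Let $E(A)=A\multimap A$. Church integers $\underline a$ and words $\underline w=\lambda f_0.\lambda f_1.\lambda x.f_{w_1}(\cdots(f_{w_n}x))$ have depth 1 and types

$$N=\forall\alpha.E(\alpha)\Rightarrow\S E(\alpha),\qquad W=\forall\alpha.E(\alpha)\Rightarrow E(\alpha)\Rightarrow\S E(\alpha).$$

We have $|\underline a|=2a+3$. The term $add=\lambda n.\lambda m.\lambda f.\lambda x.n\,f\,(m\,f\,x)$ has type $N\multimap N\multimap N$ and depth 1. A closed term $t$ *represents* a function $f$ on words if $t\,\underline w=_\beta\underline{f(w)}$ for all $w$.

We use the usual second-order encodings, all of depth 0:

$$\begin{aligned}
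A\otimes B&=\forall\gamma.(A\multimap B\multimap\gamma)\multimap\gamma, &&\text{with pairs }\langle a,b\rangle,\\
A^?&=\forall\gamma.\gamma\multimap(A\multimap\gamma)\multimap\gamma, &&\text{with } none \text{ and } some\ a,\\
\exists\alpha.A&=\forall\gamma.(\forall\alpha.A\multimap\gamma)\multimap\gamma, &&\text{with }\mathsf{pack}\ a\text{ and }\mathsf{open}\ p\ \mathsf{as}\ x\ \mathsf{in}\ t .
\end{aligned}$$

A finite set is encoded by the projections of type $\forall\gamma.\gamma\multimap\cdots\multimap\gamma\multimap\gamma$, and $Bool$ is the two-element case. Every map between products of finite sets, including duplication, is a closed term of depth 0.

### 2.3 Machines

A *random access machine* (RAM) has finitely many registers and an array of cells. On inputs of length $n$ they hold natural numbers of $O(\log n)$ bits. The instructions have unit cost: constants, addition, truncated subtraction, conditional jump, indirect load and store, and output of a bit. Initially the input is in cells $1,\dots,n$, and $n$ is in a register. A RAM simulates a multitape Turing machine with constant overhead.

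We write $\mathrm{TIME}(T)$ for the class of languages decided in time $O(T)$. We need the hierarchy theorem of Cook and Reckhow [8] in the following weak form:

$$\mathrm{TIME}(n^c)\subsetneq\mathrm{TIME}(n^{c'})\qquad\text{for }1\le c<c'.$$

Their logarithmic cost measure differs from ours by at most a logarithmic factor, which does not affect this statement.

## 3 Labelled terms

We first isolate the part of a derivation that matters for counting.

### 3.1 From derivations to light terms

**Definition 1** *A* labelled term *is a lambda-term, possibly containing a constant $\star$, whose abstractions, applications and free variables each carry a label $i$ (linear) or $i!$ (non-linear). The number $i$ is the* level *of the label. A bound variable has the label of its binder. The argument of an application labelled $i!$ is an $i$-*box*. The term is* light *if:*

*(L1) every linear variable occurs at most once;*

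*(L2) the abstractions and applications in an $i$-box have level greater than $i$. The box contains at most one occurrence of a variable that is free in it, and this variable has label $i!$.*

The *region* of a node is the smallest box containing it, or the *outer region* if there is none. Free variables are regarded as bound at the root, in the outer region. The *parent* $\pi(b)$ of a box $b$ is the region of the application whose argument is $b$.

By (L2), nested boxes have strictly increasing levels. A linear variable occurs only in the region of its binder. An occurrence of a variable labelled $i!$ lies either in the region of its binder, or in an $i$-box whose parent is that region.

Consider Curry-style system F with a base type $o$, a constant $\star:o$, and one arrow $\to_\ell$ for each label $\ell$. This arrow is introduced and eliminated by the abstractions and applications labelled $\ell$. The standard proof of the generation lemma and of subject reduction [7, §4.2] does not depend on the number of arrows. So types are preserved by reduction, and in a typed redex the abstraction and the application carry the same label.

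Fix a *cut-off* $d$. We translate a DLAL type $A$ at level $i$ by $A^{(i)}=o$ if $i>d$, and otherwise by

$$\begin{gathered}
\alpha^{(i)}=\alpha_i,\qquad(\S A)^{(i)}=A^{(i+1)},\qquad(\forall\alpha.A)^{(i)}=\forall\alpha_0\dots\forall\alpha_d.A^{(i)},\\
(A\multimap B)^{(i)}=A^{(i)}\to_iB^{(i)},\qquad(A\Rightarrow B)^{(i)}=A^{(i+1)}\to_{i!}B^{(i)} .
\end{gathered}$$

By induction on $A$ we have $(A[B/\alpha])^{(i)}=A^{(i)}[B^{(0)}/\alpha_0,\dots,B^{(d)}/\alpha_d]$.

**Lemma 1 (Labelling)** *A derivation of $\Gamma;\Delta\vdash t:A$ yields a light term $t^\circ$ of type $A^{(0)}$ such that:*

*(1) up to labels, $t^\circ$ is $t$ with some subterms replaced by $\star$;*

*(2) all levels are at most $d$, and no variable labelled $d!$ has an occurrence;*

*(3) if the derivation has depth at most $d$, then $t^\circ$ contains neither $\star$ nor a $d$-box;*

*(4) every reduct of $t^\circ$ is light.*

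*Proof.* Translate each subderivation at level $d+1$ by $\star:o$. In a judgement of level $i\le d$, translate the variables as follows:

- a linear $x:B$ gets type $B^{(i)}$ and label $i$;
- a discharged $x:[B]_\S$ gets type $B^{(i+1)}$ and label $i$;
- a non-linear $x:B$ gets type $B^{(i+1)}$ and label $i!$.

The rules for $\multimap$ and $\Rightarrow$ produce nodes labelled $i$ and $i!$ respectively. The rule $(\S i)$ only relabels free variables, and $(\S e)$ becomes a substitution. All rules preserve typing.

By induction, the subject of a judgement of level $i$ is light, and its abstractions and applications have level at least $i$. Indeed, the premise of $(\S i)$ and the right premise of $(\Rightarrow e)$ have only linear free variables. These lie in no box, so relabelling them is harmless. The box created by $(\Rightarrow e)$ satisfies (L2). The rule $(\S e)$ substitutes at no more than one position, which lies outside all boxes.

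An $i$-box, or an occurrence of a variable labelled $i!$, originates in a premise of level $i+1$. This gives (1)–(3).

For (4), a linear step deletes its argument or moves it within the same region, so it preserves lightness. Now consider a redex $(\lambda x.u)v$ labelled $i!$. Each occurrence of $x$ lies in the region of the redex, or is the only free occurrence in an $i$-box. It is replaced by $v$, whose levels exceed $i$. Moreover $v$ has at most one free occurrence, which is labelled $i!$ and bound in the region of the redex. Hence that $i$-box still satisfies (L2), and no box containing the redex gains a free occurrence. No linear variable is free in $v$, so (L1) is preserved too. ∎

Every reduction of $t^\circ$ can be replayed on $t$. In particular, if $t^\circ$ has a normal form without $\star$, then this is the normal form of $t$, up to labels.

### 3.2 Weights

In a step $(\lambda x.u)v\to u[v/x]$ where $x$ has $r$ occurrences, each node of $v$ has $r$ *copies* in the reduct. The two nodes of the redex and the occurrences of $x$ have none. Every other node has one.

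Given a weight for each region, let a node have the weight of its region. Let $Z_i$ be the sum, over all occurrences of variables labelled $i!$, of the weight of the binder.

**Lemma 2 (Weights)** *Let $t^\circ=t_0\to\cdots\to t_\ell$ be any reduction. The regions of the terms $t_s$ can be given positive integer weights $\omega$ such that:*

*(1) the outer regions, and all regions of $t_\ell$, have weight 1;*

*(2) a node of $t_s$ weighs at least as much as all its copies in $t_{s+1}$ together;*

*(3) $Z_i(t_s)\ge Z_i(t_{s+1})$;*

*(4) $\omega(b)\le(1+Z_i(t_s))\,\omega(\pi(b))$ for every $i$-box $b$ of $t_s$.*

The proof is given in Appendix A.

**Proposition 3** *Let $a_i$ be the number of occurrences in $t^\circ$ of variables labelled $i!$. Choose numbers $\xi_i\ge1+a_i$, and put*

$$P_i=\prod_{j<i}\xi_j^{\,2^{i-1-j}},\qquad\text{so that }P_0=1\text{ and }P_{i+1}=\xi_iP_i^2 .$$

*For any reduction of $t^\circ$, with the weights of Lemma 2:*

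*(1) a node of $t^\circ$ lying in no box of level $\ge i$ weighs at most $P_i$, and every node weighs at most $P_d$;*

*(2) $Z_i(t^\circ)\le a_iP_i$;*

*(3) the length is at most the total weight of the applications of $t^\circ$;*

*(4) the volume is at most the total weight of the nodes of $t^\circ$.*

*Proof.* We prove the first part of (1), together with (2), by induction on $i$. A binder labelled $i!$ lies in no box of level $\ge i$, so $Z_i\le a_iP_i$. By Lemma 2(4), an $i$-box then weighs at most $(1+a_iP_i)P_i\le P_{i+1}$. Since $a_d=0$, a $d$-box weighs no more than its parent, which completes (1).

Each step destroys an application, so (3) follows from Lemma 2(2). For the same reason, the non-negative sum of $\omega-1$ over all nodes drops at each step by at least the number of nodes created. This gives (4). ∎

## 4 Normalization

### 4.1 The upper bound

**Theorem 4 (Strong normalization)** *Let $t$ be a term of size $n$ and depth $d$. Every reduction of $t$ has volume at most $n^{2^d}$, and length at most*

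$$\frac83\left(\frac{n+2d+6}{8}\right)^{2^d}.$$

*Proof.* We may assume $n\ge2$. Apply Lemma 1 with cut-off $d$. Taking $\xi_i=n$ in Proposition 3 bounds the volume by $nP_d=n^{2^d}$.

If $d=0$, every step removes at least three nodes, so the length is at most $n/3$. Assume $d\ge1$. Take $\xi_i=1+a_i$ for $i<d-1$ and $\xi_{d-1}=2+a_{d-1}$, and put $a=\sum_{i<d}a_i$.

Let $p$ be the number of applications inside $(d-1)$-boxes, and $q$ the number of the other applications. A $(d-1)$-box with $p'$ applications has $p'+1$ leaves. At least $p'$ of them are bound in the box. These variables have level $d$, so they are linear and have distinct binders. Hence $t$ has at least $p$ abstractions, and its number of leaves is

$$p+q+1=a+p+l\qquad\text{for some }l\ge0 .$$

The size is the number of abstractions, plus twice the number of leaves, minus one. Therefore

$$3p+2l+2a\le n+1 .$$

The ratio $P_d/P_{d-1}$ is at least $\prod_{i<d}\xi_i\ge\max(2,a)$, and $q<a+l$. By Proposition 3, the length $\ell$ of the reduction satisfies

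$$\ell\le pP_d+qP_{d-1}\le(p+1+l/2)\,P_d .$$

Put $y_i=2\xi_i$ for $i<d$, and $y_d=3(p+1+l/2)$. Then $\sum_{i\le d}y_i\le S$, where $S=n+2d+6$, and

$$\ell\le\frac{1}{3\cdot2^{2^d-1}}\;y_d\prod_{i<d}y_i^{\,2^{d-1-i}} .$$

The exponents of $y_0,\dots,y_d$ add up to $2^d$. By the weighted inequality of arithmetic and geometric means, the monomial is largest when $y_i=S/2^{i+1}$ for $i<d$ and $y_d=S/2^d$. Since

$$d+\sum_{i<d}(i+1)2^{d-1-i}=2^{d+1}-2,$$

its value there is $4(S/4)^{2^d}$. Hence $\ell\le\frac83(S/8)^{2^d}$. ∎

### 4.2 The lower bound

To reach the bound we must square at every level, with only constant overhead. The idea is to iterate a function that both increments a counter and extends a box. Let

$$K(X,R)=N\multimap E(X)\Rightarrow R .$$

For a closed $G:E(X)$ and an integer $a$, define

$$\begin{aligned}
up_a[G]&=\lambda\kappa.\lambda\nu.\lambda f.\ \kappa\,(add\ \underline a\ \nu)\,(G\circ f)&&:\ E(K(X,R)),\\
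run&=\lambda H.\ H\,(\lambda\nu.\lambda f.\nu f)\ \underline0\ I&&:\ E(K(X,\S E(X)))\multimap\S E(X).
\end{aligned}$$

The first typing is correct because $G\circ f$ has a single free occurrence. By induction on $r$ we obtain the first of the following equations, and the second follows from it:

$$up_a[G]^r\ \kappa\ \underline0\ I=_\beta\kappa\ \underline{ar}\ G^r,\qquad run\ \big(up_a[G]^r\big)=_\beta G^{ar^2}.\tag{1}$$

**Proposition 5 (Iteration)** *Let $d\ge1$, let $g:E(A)$ be closed of depth 0, and let $a_0,\dots,a_{d-1}$ be integers. There is a closed term $It[g]:\S^dE(A)$ of depth $d$ and size $|g|+2\sum a_i+c_d$, where $c_d$ depends only on $d$, such that*

$$It[g]=_\beta g^m,\qquad m=\prod_{i<d}a_i^{\,2^{d-1-i}} .$$

*The equation also holds when $g$ is replaced by a variable.*

*Proof.* Put $X_d=A$ and $G_d=g$. For $1\le i<d$, put

$$X_i=K(X_{i+1},\S E(X_{i+1})),\qquad G_i=up_{a_i}[G_{i+1}] .$$

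Then $G_i:E(X_i)$ has depth $d-i$. Let $It[g]=run(\cdots(run(\underline{a_0}\,G_1)))$, with $d-1$ copies of $run$. The $j$-th copy from the inside is lifted $j$ times, so the depth is $d$. By (1), the successive values are $G_i^{m_i}$, where $m_1=a_0$ and $m_{i+1}=a_im_i^2$. ∎

Let $\Lambda_d(n)$ be the greatest length of a reduction from a term of depth $d$ and size at most $n$.

**Theorem 6 (Exact length)** *For every fixed $d$,*

$$\Lambda_d(n)=\frac83\left(\frac n8\right)^{2^d}+O\big(n^{2^d-1}\big).$$

*Proof.* Theorem 4 gives the upper bound. Let $g=\lambda x.I(I(\cdots(I\,x)))$, with $b$ copies of $I$. It has size $3b+2$ and a reduction of $b$ steps. This settles the case $d=0$.

Let $d\ge1$. For a variable $y$, the term $It[y]$ reduces to the normal form $y^m$, by confluence. So $It[g]$ reduces to $g^m$, which has a reduction of $bm$ steps. With $n'=n-c_d-2$, choose

$$a_i=\lfloor n'/2^{i+2}\rfloor,\qquad b=\lfloor n'/(3\cdot2^d)\rfloor .$$

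Then $|It[g]|\le n$. Up to rounding, $2a_i$ and $3b$ are the optimal values of $y_i$ and $y_d$ in the proof of Theorem 4, for $S=n'$. Hence $bm=\frac83(n/8)^{2^d}(1-O(1/n))$. ∎

### 4.3 Time

Terms are given as syntax trees in which variables point to their binders.

**Theorem 7 (Normalization time)** *A RAM can carry out any reduction in time linear in its volume, not counting the time that the strategy spends choosing redexes. In particular, the normal form of a term of size $n$ and depth $d$ is computable in time $O(n^{2^d})$, without knowing a type derivation.*

*Proof.* Maintain parent pointers, a doubly linked list of occurrences for each binder, and a doubly linked list of all redexes.

To contract $(\lambda x.u)v$ with $r\ge1$ occurrences of $x$, move $v$ to one occurrence and put fresh copies at the others. A copy is made in one traversal, using a temporary pointer from each binder to its copy. If $r=0$, traverse $v$ and remove its nodes from the lists.

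The status of being a redex changes only at created or deleted nodes, at the parents of the occurrences of $x$, and at the parent of the redex. So a step takes time proportional to the number of nodes it creates or deletes. Each node is deleted at most once. For the last statement, always contract the first redex of the list and apply Theorem 4. ∎

The quadratic simulation of RAMs in [8] then gives time $n^{2^{d+1}}(\log n)^{O(1)}$ on a Turing machine. In Section 5.2 we show that the exponent $2^d$ in Theorem 7 is optimal.

## 5 Expressiveness

### 5.1 Sweeping machines

We need a form of RAM whose step is a chain of identical affine terms, one for each position in a machine word.

**Definition 2** *A* sweeping machine *has a finite set $Q$ of states, a finite alphabet $\Sigma$ with a blank $\square$, and maps*

$$\delta:Q\times\Sigma^2\to Q\times\Sigma^2\times\{0,1\},\qquad\varepsilon:Q\to Q .$$

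*A configuration of* width *$h$ is a tuple $(q,u,v,x,\mu)$, with $q\in Q$, words $u,v,x\in\Sigma^h$, and a memory $\mu:\{0,1\}^h\to\Sigma^h$. A step first runs $\delta$ from left to right along $u$ and $v$. This rewrites both words and emits an address $e\in\{0,1\}^h$. The step then applies $\varepsilon$ to the state and performs the simultaneous assignment*

$$(v,\ x,\ \mu(e)):=(\mu(e),\ v,\ x).$$

**Lemma 8** *Every RAM is simulated by a sweeping machine, with a bounded number of steps per instruction, at every width greater than its word length. The input may be given in the memory. It may also be given on a track of $u$, padded with blanks, at a cost of $O(n+1)$ extra steps. To output a bit, the machine idles in a state* offering *that bit until the state is changed from outside. After halting it idles forever.*

*Proof.* Keep the registers on tracks of $u$, least significant bit first, with $\square$ read as zero on these tracks. Constants, addition, subtraction and tests take one or two sweeps. Cell $i$ is kept at the address formed by 1 followed by the digits of $i$. The address $0^h$ is a scratch cell, and is emitted whenever no other is specified.

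To store a value, write it in $v$, so that this step moves it to $x$, and then address the cell. To load a value, keep the address on a spare track and proceed in three steps. First address the cell, which brings its content to $v$. Then copy $v$ to the register, which also moves the content to $x$. Finally address the cell again, which restores it.

Between instructions nothing useful is held in $v$, $x$ or the scratch cell. So the machine can idle by sweeping without changing $u$. An input on a track is transferred to the memory letter by letter, using a sweep that reads and erases the first non-blank letter. ∎

We now encode the step. Put

$$Op(V,X,M)=E\big(Q\otimes V^?\otimes V^?\otimes X^?\otimes M^?\big).$$

Define the closed terms

$$\begin{aligned}
op_0&=\lambda\langle q,u,v,x,\mu\rangle.\langle\varepsilon q,u,v,\mu,x\rangle\ :\ Op(V,X,X),\\
lift&:\ Op(V,X,M)\multimap Op(\Sigma\otimes V^?,\ X,\ M^?\otimes M^?).
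\end{aligned}$$

Given $op$ and $\langle q,u,v,x,\mu\rangle$, the term $lift$ proceeds as follows.

1. Decompose $u$ as $\langle\sigma,u_1\rangle$, $v$ as $\langle\tau,v_1\rangle$, and $\mu$ as $\langle\mu_0,\mu_1\rangle$. A value $none$ is read as $\langle\square,none\rangle$ for words and as $\langle none,none\rangle$ for the memory.
2. Compute $\delta(q,\sigma,\tau)=(q_1,\sigma',\tau',e)$, with two copies of the bit $e$.
3. Exchange $\mu_0$ and $\mu_1$ if $e=1$, obtaining $\langle\mu_2,\mu_3\rangle$.
4. Compute $op\,\langle q_1,u_1,v_1,x,\mu_2\rangle=\langle q',u',v',x',\mu_2'\rangle$.
5. Exchange $\mu_2'$ and $\mu_3$ if $e=1$, obtaining a pair $\mu'$.
6. Return $\langle q',\ some\langle\sigma',u'\rangle,\ some\langle\tau',v'\rangle,\ x',\ some\ \mu'\rangle$.

A conditional exchange is a boolean applied to two closed terms, the identity and the swap. So every variable is used at most once, and $lift$ has depth 0. Finally, let $close:Op(V,V,M)\multimap Op(V,V,M)$ be the term that follows its argument by the exchange of $v$ and $x$. Put

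$$op_{j+1}=lift\ op_j,\qquad step_h=close\ op_h .$$

Let $V_0=Bool$ and $V_{j+1}=\Sigma\otimes V_j^?$. Let $M_0=V_h$ and $M_{j+1}=M_j^?\otimes M_j^?$. Values of type $V_j^?$ encode words of length $j$. Values of type $M_j^?$ encode maps $\{0,1\}^j\to\Sigma^h$, as binary trees. In both cases $none$ stands for the blank object.

By induction on $j$, the term $op_j$ sweeps two words of length $j$, applies $\varepsilon$, and exchanges $x$ with the cell at the emitted address. Thus $step_h$ is a closed term of depth 0 and size $O(h)$ that performs one step at width $h$.

### 5.2 The evaluation problem

Let $\mathrm{Eval}_d$ be the following problem: given a closed term that is promised to have type $\S^dBool$ at depth $d$, decide whether its normal form is $true$.

**Theorem 9 (Optimality of the time bound)** *Let $d\ge1$. The problem $\mathrm{Eval}_d$ is solvable in time $O(n^{2^d})$. Every language in $\bigcup_e\mathrm{TIME}(n^{2^d}\log^en)$ reduces to it in time $n(\log n)^{O(1)}$. It is not solvable in time $O(n^c)$ for any $c<2^d$.*

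*Proof.* The upper bound is Theorem 7. Consider a RAM running in time $O(n^{2^d}\log^en)$. Its sweeping machine has width $h=O(\log n)$, and halts within $a^{2^d}$ steps for a suitable $a=O(n\log^en)$.

Apply Proposition 5 with $g=step_h^{\,a}$ and with all $a_i$ equal to $a$. The term $It[g]$ has size $O(ah)$ and performs $a\cdot a^{2^d-1}$ steps. The initial configuration, with the input in the memory, is a closed term of depth 0 and size $O(nh)$. Apply $It[g]$ to it and test the final state. This gives an instance of $\mathrm{Eval}_d$, which can be written down in time $n(\log n)^{O(1)}$.

An algorithm of exponent $c<2^d$ would therefore put $\mathrm{TIME}(n^{2^d})$ inside $\mathrm{TIME}(n^{c'})$ for some $c'<2^d$. This contradicts the hierarchy theorem. ∎

### 5.3 Building the machine from the input

In Theorem 9 the term depends on the length of the input. A fixed program has to construct the terms $G_i$ of Proposition 5, and their types, while it iterates over its input. Since a box has at most one free occurrence, the program cannot keep a piece of code in a variable and compose it with another such variable inside a box. It will keep instead an operation that appends this code to a box.

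**Counters.** From now on we replace $N$ by

$$N_3=\forall\alpha.E(\alpha)\Rightarrow E(\alpha)\Rightarrow E(\alpha)\Rightarrow\S E(\alpha).$$

The counter $\underline m$ is the normal form of $\lambda f.\lambda f'.\lambda f''.(f\circ f'\circ f'')^m$. Its successor is

$$inc=\lambda\nu.\lambda f.\lambda f'.\lambda f''.\lambda x.f(f'(f''(\nu ff'f''x)))\ :\ E(N_3).$$

In $up_a[G]$ we use $inc^a\,\nu$ in place of $add\ \underline a\ \nu$. In $run$ we use $\nu\,f\,I\,I$ in place of $\nu f$. The equations (1) remain valid.

**Splices.** For a type $D$, let

$$S(D)=\forall Y.\forall R.\big(N_3\multimap(Y\otimes D)\Rightarrow R\big)\multimap N_3\multimap Y\Rightarrow R .$$

For closed terms $u:D$ and $\phi:D\multimap D'$, define

$$\begin{aligned}
[u]_a&=\lambda\kappa.\lambda\nu.\lambda y.\ \kappa\,(inc^a\nu)\,\langle y,u\rangle&&:\ S(D),\\
S\phi&=\lambda s.\lambda\kappa.\ s\,\big(\lambda\nu.\lambda p.\ \kappa\,(inc\ \nu)\,(p\,(\lambda y.\lambda z.\langle y,\phi z\rangle))\big)&&:\ S(D)\multimap S(D'),\\
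use&=\lambda s.\lambda\kappa.\ s\,\big(\lambda\nu.\lambda p.\ \kappa\,\nu\,(p\,(\lambda f.\lambda g.g\circ f))\big)&&:\ S(E(X))\multimap E(K(X,R)).
\end{aligned}$$

In each case the last argument of $\kappa$ has a single free occurrence, as $(\Rightarrow e)$ requires. In $use$ we instantiate $Y$ with $E(X)$. Direct computation gives

$$S\phi\ [u]_a=_\beta[\phi u]_{a+1},\qquad use\ [G]_a=_\beta up_a[G].\tag{2}$$

Write $[u]^j_a$ for $[\cdots[u]_a\cdots]_a$ with $j$ pairs of brackets. By induction on $j$,

$$S^j\phi\ [u]^j_a=_\beta[\phi u]^j_{a+1}.$$

**The loop.** Fix $k\ge1$. The state of the iteration over the input has type

$$Pack=\exists V.\ \big(\S^kV^?\big)\otimes\forall X.\exists M.\ S^k(Op(V,X,M)).$$

The type $X$ of memory cells must eventually be the type $V$ of complete words, which is not known until the loop ends. This is why $X$ is quantified universally between $V$ and $M$.

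The initial state is

$$p_0=\mathsf{pack}\,\langle none,\ \mathsf{pack}\,[op_0]^k_0\rangle,$$

with witnesses $V=Bool$ and $M=X$. For each letter $\sigma\in\Sigma$, let

$$ext_\sigma=\lambda p.\ \mathsf{open}\ p\ \mathsf{as}\ \langle u,z\rangle\ \mathsf{in}\ \mathsf{pack}\,\big\langle some\langle\sigma,u\rangle,\ \mathsf{open}\ z\ \mathsf{as}\ s\ \mathsf{in}\ \mathsf{pack}\,(S^klift\ s)\big\rangle .$$

This closed term has type $E(Pack)$. The outer witness is $\Sigma\otimes V^?$. For the second component, take $X$ fresh, instantiate $z$ at $X$, pack with witness $M^?\otimes M^?$, and generalize over $X$. By (2),

$$ext_{\sigma_1}(\cdots(ext_{\sigma_h}\,p_0))=_\beta\mathsf{pack}\,\langle u,\ \mathsf{pack}\,[op_h]^k_h\rangle,\tag{3}$$

where $u$ encodes the word $\sigma_1\cdots\sigma_h$.

### 5.4 Representable functions

**Theorem 10** *Let $k\ge1$ and $f:\{0,1\}^*\to\{0,1\}^*$.*

*(1) If $f$ is computable in time $O(n^{2^k-1})$ and its outputs have length $O(n^{2^{k-1}})$, then $f$ is represented by a term of type $W\multimap\S^kW$.*

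*(2) If $f$ is represented by a term of type $W\multimap\S^kW$, of whatever depth, then $f$ is computable in time $O(n^{2^k})$ and its outputs have length $O(n^{2^{k-1}})$.*

*Proof.* (1) Take a sweeping machine for $f$ that reads its input from a track of $u$. For some $C_0\ge1$, it makes at most $T=C_0(n+1)^{2^k-1}$ non-idle steps and outputs at most $L=C_0(n+1)^{2^{k-1}}$ bits. Choose an integer $C\ge3C_0$ such that $h=C(n+1)$ always exceeds the word length.

Let $\mathtt0,\mathtt1\in\Sigma$ be the letters that carry an input bit and are zero on the other tracks. The program is

$$t=\lambda w.\ fin\,\big(w\ (ext_{\mathtt0}\circ ext_\square^{C-1})\ (ext_{\mathtt1}\circ ext_\square^{C-1})\ (ext_\square^C\,p_0)\big).$$

The argument of $fin$ has type $\S Pack$. For an input of length $n$, its value is given by (3) with $h=C(n+1)$. It remains to define $fin:Pack\multimap\S^{k-1}W$.

*Assembling the iterator.* Open the package as $\langle u,z\rangle$, instantiate $z$ at $X=V$, and open it as $s$. Let $A$ be the type of configurations, so that $Op(V,V,M)=E(A)$. Put

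$$X_{k+1}=A,\qquad X_k=K(A,\ \S A\multimap W),\qquad X_i=K(X_{i+1},\S E(X_{i+1}))\quad(1\le i<k).$$

Define closed terms $U_j:S^j(E(A))\multimap E(X_{k+1-j})$ by

$$U_0=close,\qquad U_{j+1}=use\circ SU_j .$$

Put $a=h+1$, $G_{k+1}=step_h$ and $G_i=up_a[G_{i+1}]$. By (2) and induction on $j$, we have $U_j[op_h]^j_h=_\beta G_{k+1-j}$. So $U_ks$ has value $G_1$, which is convertible with $G_1^1$. Applying $run$ to it $k-1$ times gives a term $H:\S^{k-1}E(X_k)$. By (1), the value of $H$ is $G_k^m$, where

$$m=a^{2^{k-1}-1}.$$

*Collecting the output.* For $b\in\{0,1\}$ there is a closed term

$$emit_b:E(\alpha)\multimap E(A\otimes E(\alpha))$$

with the following behaviour on $f$ and $\langle y,o\rangle$. If the configuration $y$ offers $b$, it releases the machine from the offering state and replaces $o$ by $o\circ f$. Otherwise it leaves $y$ unchanged and replaces $o$ by $o\circ I$. This term is affine: a finite map on the state returns the new state and a boolean, which selects $f$ or $I$.

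Let $\bar g=\lambda p.p\,(\lambda y.\lambda o.\langle g\,y,o\rangle)$, let $snd$ be the second projection, and put

$$out=\lambda\nu.\lambda g.\lambda y.\lambda f_0.\lambda f_1.\ snd\,\big(\nu\ \bar g\ (emit_0f_0)\ (emit_1f_1)\ \langle y,I\rangle\big).$$

Each of the first three arguments of $\nu$ has one free occurrence, and $\alpha$ is not free in $A$. Hence $out$ has type $N_3\multimap E(A)\Rightarrow\S A\multimap W$, which is $X_k$.

From $u$ we form the initial configuration $y_0=\langle q_0,u,none,none,none\rangle$, of type $\S^kA$. The term $fin$ returns

$$H\ out\ \underline0\ I\ y_0\ :\ \S^{k-1}W .$$

This type mentions neither $V$ nor $M$, so the two openings are well typed.

*Counting.* By (1), the result is convertible with $out\ \underline{am}\ step_h^m\ y_0$. This term performs $am$ rounds. Each round collects the bit on offer, if there is one, and then runs $m$ steps.

At most $T/m$ rounds consist of $m$ non-idle steps, and at most $L$ rounds end with an offer. Every other round ends with the machine halted. Since $a\ge C(n+1)$, we have

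$$am^2=a^{2^k-1}\ge3T,\qquad am=a^{2^{k-1}}\ge3L\ge3 .$$

Hence $am\ge T/m+L+1$. So the machine halts, all its output is collected in order, and $t\,\underline w=_\beta\underline{f(w)}$.

(2) Let $t$ represent $f$, and let $n=|w|$. Apply Lemma 1 to $t\,\underline w$, with cut-off $d=k+1$. The labelled term is $t^\circ\,\underline w$, where $t^\circ$ does not depend on $w$ and all nodes of $\underline w$ lie in the outer region. We have $a_0=O(n)$, and $a_i=O(1)$ for $i\ge1$. So we may take $P_i=O(n^{2^{i-1}})$ for $i\ge1$.

By Proposition 3, every reduction has volume $O(n)+|t^\circ|\,P_{k+1}=O(n^{2^k})$. By Theorem 7, the normal form is computed within this time.

This normal form has type $W^{(k)}$. Up to labels and vacuous quantifiers, this is the system F type of words, and it does not mention $o$. Its normal inhabitants are built only from the variables bound by their leading abstractions, so they do not contain $\star$. The normal form is therefore $\underline{f(w)}$, and by its type its first two abstractions are labelled $k!$. Lemma 2(3) and Proposition 3(2) give

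$$|f(w)|\le a_kP_k=O(n^{2^{k-1}}).\qquad∎$$

**Corollary 11 (Exact number of paragraphs)** *Let $k\ge1$, and let $c\ge1$ be real. All functions computable in time $O(n^c)$ are represented at type $W\multimap\S^kW$ if and only if $c\le2^{k-1}$. This holds both for RAM time and for multitape Turing machine time.*

*Proof.* If $c\le2^{k-1}$, then also $c\le2^k-1$, and the running time bounds the output length. So Theorem 10(1) applies.

Otherwise choose a rational $c'$ with $2^{k-1}<c'\le c$. The function $w\mapsto0^{\lfloor|w|^{c'}\rfloor}$ is computable in time $O(n^c)$ on both models, and Theorem 10(2) excludes it. ∎

Let $\mathcal L_k$ be the class of languages decided by closed terms of type $W\multimap\S^kBool$.

**Corollary 12 (Predicates)** *For $k\ge2$,*

$$\mathrm{TIME}\big(n^{2^{k-1}-1}\big)\subseteq\mathcal L_k\subseteq\mathrm{TIME}\big(n^{2^{k-1}}\big),\qquad\text{and}\qquad\mathcal L_k\subsetneq\mathcal L_{k+1}.$$

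*Proof.* For the first inclusion, represent the characteristic function at type $W\multimap\S^{k-1}W$ by Theorem 10(1). Then compose with

$$\lambda w.\,w\,(\lambda b.false)\,(\lambda b.true)\,false\ :\ W\multimap\S Bool .$$

The second inclusion is proved like Theorem 10(2), with cut-off $k$. Strictness follows from the hierarchy theorem, since $2^{k-1}<2^k-1$. ∎

## 6 Conclusion and perspectives

For DLAL terms of depth $d$, we have found the length of the longest reduction with its leading constant, and the exact degree of the evaluation problem. We have also found the exact number of paragraphs needed to represent all functions of a given time degree.

Two questions remain. First, we have not characterized the class of functions or of predicates represented at a single type: a gap of one in the degree remains in Theorem 10 and Corollary 12. It arises because our programs work on machine words as long as their input, so that each simulated instruction uses a linear amount of code. We do not know whether this loss can be avoided without recursive types. Second, our time bound is optimal for random access machines, while on Turing machines the exponent is only located between $2^d$ and $2^{d+1}$.

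# APPENDIX

## A Proof of Lemma 2

### A.1 Construction of the weights

All regions of $t_\ell$ get weight 1, and we proceed backwards. Consider a step $t\to t'$ contracting a redex $(\lambda x.u)v$ in a region $\rho$, where $x$ has $r$ occurrences. Primes refer to $t'$.

By a region *in $v$* we mean a box contained in $v$, including $v$ itself when it is a box. All other regions persist in $t'$, with the same parents, and they keep their weights. For the regions in $v$ there are three cases.

(Case 1) The step is linear and $r=1$. The regions in $v$ also persist with the same parents, and they keep their weights.

(Case 2) $r=0$. The regions in $v$ get the weight $\omega(\rho)$.

(Case 3) The redex is labelled $i!$ and $r\ge1$. Let $\rho_1,\dots,\rho_r$ be the regions of the occurrences of $x$. Each of them is $\rho$ or an $i$-box with parent $\rho$, and these boxes are distinct. A region $\sigma$ in $v$ has $r$ images $\sigma_1,\dots,\sigma_r$ in $t'$. They are its copies if $\sigma\ne v$, and they are $\rho_1,\dots,\rho_r$ if $\sigma=v$. We set

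$$\omega(\sigma)=\sum_j\omega'(\sigma_j).$$

Properties (1) and (2) hold by construction. By induction, every box weighs at least as much as its parent. Define the *excess* of a box by

$$e(b)=\frac{\omega(b)}{\omega(\pi(b))}-1\ \ge0 .$$

In Case 3 we have

$$e(v)=r-1+\sum_{j:\ \rho_j\ne\rho}e(\rho_j).\tag{4}$$

We now check property (3). In Case 1 no $Z_l$ changes. In Case 2, $Z_l-Z_l'$ is at least the number of deleted occurrences of variables labelled $l!$. In Case 3, a binder in $v$ weighs exactly as much as its copies together, so $Z_l=Z_l'$ for $l\ne i$. Moreover

$$Z_i=\begin{cases}Z_i'+\omega(\rho)&\text{if $v$ has a free variable,}\\ Z_i'+r\,\omega(\rho)&\text{if $v$ is closed.}\end{cases}\tag{5}$$

### A.2 The invariant

For each region and each level $l$, introduce a *dummy* variable labelled $l!$. It is bound in that region, it has no occurrences, and its scope is the whole region.

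Let $z$ be a real or dummy variable labelled $l!$ and bound in a region $\sigma$. Let $no(z)$ be its number of occurrences. Let $\mathcal B(z)$ be the set of $l$-boxes that have parent $\sigma$, lie in the scope of $z$, and have no free variable other than $z$. Closed boxes are included because an erasure can remove the free occurrence of a box. We claim that

$$\Phi(z):=no(z)+\sum_{b\in\mathcal B(z)}e(b)\ \le\ Z_l .\tag{6}$$

Every $l$-box belongs to $\mathcal B(z)$ for its free variable or for a dummy $z$. So (6) gives $e(b)\le Z_l$, which is property (4).

In $t_\ell$ all excesses vanish, and (6) is clear. Assume that (6) holds in $t'$.

(Case 1) Occurrences and excesses are unchanged, and no box leaves a scope. Hence $\mathcal B(z)\subseteq\mathcal B'(z)$, and $\Phi(z)\le\Phi'(z)\le Z_l'=Z_l$.

(Case 2) The boxes in $v$ have excess 0. There are three possibilities for $z$.

- If $z$ is bound in $v$, or is a dummy of a region in $v$, then $\Phi(z)=no(z)\le Z_l$.
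- If $z=x$, then $no(z)=0$ and $\mathcal B(z)\subseteq\mathcal B'(y)$, where $y$ is the dummy of $\rho$ with the same label. So $\Phi(z)\le\Phi'(y)\le Z_l'\le Z_l$.
- Otherwise, the boxes of $\mathcal B(z)$ that are not in $v$ belong to $\mathcal B'(z)$, even if they have become closed. So $\Phi(z)-\Phi'(z)$ is at most the number of deleted occurrences of $z$, which is at most $Z_l-Z_l'$.

(Case 3) Again there are three possibilities.

(a) *The variable $z$ is bound in a region $\sigma$ in $v$.* Let $z_j$ be its $j$-th copy or, if $z$ is a dummy, the dummy of $\sigma_j$ with the same label. Then $no'(z_j)=no(z)$, and each $b\in\mathcal B(z)$ has copies $b_j\in\mathcal B'(z_j)$. The numbers $\theta_j=\omega'(\sigma_j)/\omega(\sigma)$ add up to 1, and $e(b)=\sum_j\theta_j\,e'(b_j)$. Hence

$$\Phi(z)\le\sum_j\theta_j\,\Phi'(z_j)\le Z_l'\le Z_l .$$

(b) *$z=x$.* Let $y$ be the free variable of $v$ or, if $v$ is closed, the dummy of $\rho$ labelled $i!$. Then $\mathcal B(x)\subseteq\mathcal B'(y)$. If $v$ has a free variable, then $no'(y)\ge r$, so $\Phi(x)\le\Phi'(y)\le Z_i'\le Z_i$. If $v$ is closed, then $\Phi(x)\le r+\Phi'(y)\le r+Z_i'\le Z_i$, by (5).

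(c) *Any other $z$.* The boxes of $\mathcal B(z)$ other than $v$ remain in $\mathcal B'(z)$. They differ from the boxes $\rho_j\neq\rho$, in which $x$ is free.

If $v\notin\mathcal B(z)$, then $z$ does not occur in $v$, and $\Phi(z)\le\Phi'(z)\le Z_l'\le Z_l$.

If $v\in\mathcal B(z)$, then $l=i$, and every box $\rho_j\ne\rho$ belongs to $\mathcal B'(z)$. Equation (4) gives

$$\Phi(z)\le\Phi'(z)+(r-1)-\big(no'(z)-no(z)\big).$$

If $v$ has a free variable, then this variable is $z$, and $no'(z)-no(z)=r-1$. So $\Phi(z)\le\Phi'(z)\le Z_i$. If $v$ is closed, then $\Phi(z)\le Z_i'+r-1\le Z_i$, by (5).

This proves (6), and the lemma. ∎
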